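\documentclass[prl,amsmath,amssymb,onecolumn]{revtex4-1}

\begin{document}

\title{Bipartite antiferromagnets: a universal route to entanglement beyond the dimer temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Molecular magnets designed for high-temperature quantum correlations are usually isolated dimers, such as a copper carboxylate that is entangled up to 681 K. This Letter proves that the spin-1/2 dimer has the lowest entanglement temperature of all regular bipartite Heisenberg antiferromagnets with the same bond strength $J$. For any spin $S$, coordination number $z$, size and uniform field, the two sublattices share distillable entanglement whenever $k_BT\le J\max\{0.93\,zS,\ zS-1.3\}$. The bound is optimal up to an additive $1.8J$, because the sublattices of the complete bipartite network are separable above $J(zS+1/2)$. With the carboxylate bond it guarantees entanglement up to 1392 K on a square lattice and 2088 K on a cubic one. For spin 1/2, the high-temperature tail of the geometric discord of an ion also exceeds that of the dimer, by a factor of at least $\sqrt z$.
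\end{abstract}

\maketitle

Entanglement can survive in a magnet at thermal equilibrium, where it is revealed by the susceptibility or the internal energy \cite{wiesniak,toth}. For finite-range interactions it disappears completely above a temperature that does not grow with the size of the sample \cite{blmt,pzc}. The highest value that this temperature can take among Pauli Hamiltonians of a given degree is now known \cite{kiani}. The design of materials calls for the opposite kind of statement: a temperature below which \emph{every} member of a family must be entangled.

Quantum discord is a weaker form of correlation, and it can outlive entanglement. Cruz \textit{et al.} \cite{cruz} studied both in a carboxylate-bridged Cu(II) dimer with an antiferromagnetic exchange of 748.5 K. Extrapolating their fitted model, they found entanglement up to 681 K and an appreciable geometric discord up to 9540 K. An oxo-bridged Fe(III) dimer had earlier given an entanglement temperature of 732 K \cite{reis}. Both materials consist of magnetically isolated pairs with a large singlet--triplet gap.

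Several results suggest that the gap is not the relevant scale. Threshold temperatures grow with the spin in dimers and short chains \cite{soares,wang,hao}. Hastings and Schmidhuber \cite{hastings} gave an example of a bipartite Heisenberg antiferromagnet that is entangled at a temperature proportional to its degree. These results, however, concern particular systems, and thermodynamic witnesses need an energy or a susceptibility curve for each new lattice. To our knowledge, no bound with the optimal leading coefficient has been proved for arbitrary spin and arbitrary regular bipartite geometry.

This Letter provides such a bound. It shows that the entanglement temperature is set by the total exchange acting on one ion, even when the gap closes. We first state the result and reduce it to an inequality for one polynomial. We then establish that inequality in two temperature ranges, prove that the result is optimal, and turn to the discord and to the consequences for materials. The work is theoretical, and all exchange constants are taken from the literature.

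Consider a finite connected network of ions of spin $S$, divided into sublattices $A$ and $B$, with Hamiltonian
\begin{equation}
\mathcal H=\sum_{i\in A,\,j\in B}J_{ij}\,\vec S_i\cdot\vec S_j-\vec h\cdot\sum_k\vec S_k ,
\qquad 0\le J_{ij}\le J .
\label{eq:H}
\end{equation}
Positive couplings are antiferromagnetic, which is opposite to the convention of Ref.~\cite{cruz}. We assume that the network is \emph{regular}: the couplings of each ion add up to the same number $\mathcal J$. This implies $|A|=|B|$. No spatial symmetry is assumed. For $z$ equal bonds per ion, $\mathcal J=zJ$. Examples are dimers, even rings, and periodic honeycomb, square and cubic lattices. Let $T_e$ be the supremum of the temperatures at which $\rho\propto e^{-\mathcal H/k_BT}$ is entangled between $A$ and $B$. Our result has two parts.

\emph{(I) For every regular bipartite network, every $S$ and every $\vec h$, the state $\rho$ has a negative partial transpose across $A|B$, and is one-copy distillable, at all temperatures with}
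\begin{equation}
0<k_BT\le\max\{\,0.93\,S\mathcal J,\ \ S\mathcal J-1.3\,J\,\}.
\label{eq:main}
\end{equation}

\emph{(II) If $|A|=|B|=z$ and all $J_{ij}=J$, then $\rho$ is separable across $A|B$ whenever}
\begin{equation}
k_BT\ge J\left(zS+\tfrac12\right)=S\mathcal J+\tfrac12J .
\label{eq:opt}
\end{equation}

The proof starts with two reductions. The Zeeman term commutes with the exchange, so it changes $\rho$ by an invertible local filter $\bigotimes_k e^{\vec h\cdot\vec S_k/2k_BT}$. Such a filter affects none of the properties above, and we set $\vec h=0$. Next, for (I), write each ion as the symmetric subspace of $2S$ spins 1/2, and couple every constituent of $i$ to every constituent of $j$ with strength $J_{ij}$. The enlarged Hamiltonian preserves the product of the symmetric subspaces and reduces to $\mathcal H$ there. Our test vectors will be spin coherent states, which lie in that product. It is therefore enough to treat $M=2S|A|$ spins 1/2 on each sublattice, which we again label $i\in A$ and $j\in B$. Their Gibbs state is proportional to
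\begin{equation}
R=e^{\kappa K},\qquad K=\sum_{i,j}p_{ij}W_{ij},\qquad W_{ij}=1-\Pi_{ij},\qquad \kappa=\frac{S\mathcal J}{k_BT}.
\label{eq:R}
\end{equation}
Here $\Pi_{ij}$ swaps two spins. The matrix $p_{ij}=J_{ij}/2S\mathcal J$ is doubly stochastic, with entries at most $\delta=J/2S\mathcal J$.

Let $|X\rangle$ be the basis state whose down spins form the set $X$, so that $|B\rangle$ is a N\'eel state. Define amplitudes $\psi_u$ and a polynomial $f$ by
\begin{equation}
e^{uK}|B\rangle=\sum_{|X|=M}(-1)^{|X\cap A|}\psi_u(X)\,|X\rangle,
\qquad
f(s)=\sum_X\psi_\kappa(X)\,(s-1)^{|X\cap A|}.
\label{eq:f}
\end{equation}
With these (Marshall) signs $K$ has nonnegative entries. Since the network is connected, $\psi_u(X)>0$ for all $u>0$ and all $X$ of size $M$.

Write $|\alpha\rangle=\cos\alpha\,|{\uparrow}\rangle+\sin\alpha\,|{\downarrow}\rangle$, and let $|\alpha,\gamma\rangle$ have all $A$ spins in $|\alpha\rangle$ and all $B$ spins in $|\gamma\rangle$. Thus $|B\rangle=|0,\frac\pi2\rangle$. For $s=\cos^2\theta$ we have
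\begin{equation}
\langle\theta,\theta+\tfrac\pi2|R|0,\tfrac\pi2\rangle=s^Mf(1/s),
\qquad
\langle\alpha,\gamma|R|\alpha,\gamma\rangle=f\big(\sin^2(\gamma-\alpha)\big).
\label{eq:elements}
\end{equation}
To check the first identity, note that a state $|X\rangle$ with $m$ down spins in $A$ has $m$ up spins in $B$. Its overlap with the bra is then $(-\sin^2\theta)^m(\cos^2\theta)^{M-m}$. For the second, let $G$ be the matrix with columns $|\alpha\rangle$ and $|\gamma\rangle$. Then $|\alpha,\gamma\rangle=G^{\otimes2M}|B\rangle$, the operator $G^{\otimes2M}$ commutes with all swaps, and $\langle\alpha,\gamma|G^{\otimes2M}|X\rangle=\cos^{2m}(\gamma-\alpha)$.

Now take $|\Phi\rangle=|\theta,\frac\pi2\rangle-|0,\theta+\frac\pi2\rangle$ and let $\Gamma$ denote transposition on $B$. Equation~(\ref{eq:elements}) gives $\langle\Phi|R^\Gamma|\Phi\rangle=2[f(s)-s^Mf(1/s)]$. A negative value implies entanglement \cite{peres}. It also implies one-copy distillability, because $|\Phi\rangle$ has Schmidt rank two \cite{horodecki}. To prove (I) it therefore suffices to find $s\in[0,1)$ such that
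\begin{equation}
s^Mf(1/s)>f(s),
\label{eq:test}
\end{equation}
where the left side is read as a polynomial in $s$.

Our first approach to Eq.~(\ref{eq:test}) uses the zeros of
\begin{equation}
F_u(x)=\sum_X\psi_u(X)\prod_{k\in X}x_k .
\end{equation}
A polynomial is \emph{stable} if it does not vanish when all its variables have positive imaginary part. We use three known facts \cite{bb,branden}.
(a) Identifying variables, giving them real values, or taking a limit at bounded degree turns stable polynomials into stable ones or zero.
(b) A linear map $\mathcal L$ on multi-affine polynomials does the same if its symbol $\mathcal L[\prod_k(x_k+y_k)]$ is stable in $(x,y)$.
(c) A stable multi-affine $F$ with real coefficients satisfies $F\,\partial_i\partial_jF\le\partial_iF\,\partial_jF$ at all real points.

The polynomial $F_u$ is stable. This is a form of the Lee--Yang property of Heisenberg models \cite{asano,bbl,wong}, and the check is short. The operator $W_{ij}$ maps $F_{00}+F_{10}x_i+F_{01}x_j+F_{11}x_ix_j$ to $(F_{10}+F_{01})(x_i+x_j)$. Apart from the factors $x_k+y_k$ with $k\ne i,j$, the symbol of $1+\epsilon W_{ij}$, with $\epsilon>0$, is
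\begin{align}
Q&=(x_i+y_i)(x_j+y_j)+\epsilon(x_i+x_j)(y_i+y_j)\nonumber\\
&=\tfrac14\left[(1+\epsilon)(x_i+x_j+y_i+y_j)^2-(x_i+y_i-x_j-y_j)^2-\epsilon(x_i+x_j-y_i-y_j)^2\right].
\label{eq:symbol}
\end{align}
This form has only one positive square, and it is positive on every vector $\eta$ with positive entries. If $Q(\zeta+\mathrm i\eta)=0$ with $\zeta$ real, then $\zeta$ is $Q$-orthogonal to $\eta$ and $Q(\zeta)=Q(\eta)>0$. That would require two positive squares, so $Q$ is stable. Since $F_0=\prod_{j\in B}x_j$ is stable, Trotter's formula together with (a) and (b) proves the claim.

Stability bounds the right side of Eq.~(\ref{eq:test}). We obtain $f(s)$ from $F_\kappa$ by putting $x_i=s-1$ on $A$ and $x_j=1$ on $B$, so $f$ has only real zeros. It is positive on $[0,1]$ by Eq.~(\ref{eq:elements}) and on $[1,\infty)$ by Eq.~(\ref{eq:f}). Also $f(0)=1$, because $K$ annihilates the fully polarized state. Hence $f(s)=\prod_{k=1}^M(1+\lambda_ks)$ with $\lambda_k\ge0$.

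The sum of the $\lambda_k$ is the same for all networks. Let $|1_A\rangle$ and $|1_B\rangle$ be the normalized states with one down spin spread uniformly over $A$ or over $B$. Regularity gives $K|1_B\rangle=-K|1_A\rangle=|1_B\rangle-|1_A\rangle$, so $\langle1_B|R|1_B\rangle=(1+e^{2\kappa})/2$. Since $R$ conserves the number of down spins, Eq.~(\ref{eq:elements}) with $\alpha=0$ yields $f(s)=(1-s)^M+Ms\langle1_B|R|1_B\rangle+O(s^2)$. Thus $\sum_k\lambda_k=M(e^{2\kappa}-1)/2$, and the arithmetic--geometric mean inequality gives
\begin{equation}
f(s)\le\left[1+\tfrac12(e^{2\kappa}-1)\,s\right]^M,\qquad s\ge0 .
\label{eq:upper}
\end{equation}

For the left side of Eq.~(\ref{eq:test}) we prove that, for every $a>0$ with $\theta=\arctan a+\kappa a\le\pi/2$,
\begin{equation}
s^Mf(1/s)\ge\left[\frac{e^{\kappa(1-a^2)}}{1+a^2}\right]^M,\qquad s=\cos^2\theta .
\label{eq:lower}
\end{equation}
By continuity we may assume $\theta<\pi/2$. The argument adapts to imaginary-time evolution the capacity that Gurvits introduced to bound permanents \cite{gurvits}. For $u>0$ and $0<\xi<1$ set
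\begin{equation}
C(u,\xi)=\min_{x>0}\Big[\ln F_u(x)-\xi\sum_{i\in A}\ln x_i-(1-\xi)\sum_{j\in B}\ln x_j\Big].
\label{eq:cap}
\end{equation}
The bracket is unchanged by a common rescaling of the $x_k$. All $\psi_u(X)$ are positive, and the vector $(\xi,\dots,\xi,1-\xi,\dots,1-\xi)$ lies in the relative interior of the convex hull of the indicator vectors of the sets $X$. As a function of $\ln x$ modulo rescaling, the bracket therefore tends to infinity at infinity and has a positive definite Hessian. So the minimum is attained and depends smoothly on $(u,\xi)$.

At the minimizer, the distribution $P(X)\propto\psi_u(X)\prod_{k\in X}x_k$ has marginals $P(i\in X)=\xi$ and $P(j\in X)=1-\xi$. Fact (c) says that $P(i,j\in X)\le\xi(1-\xi)$. Equivalently,
\begin{equation}
P_{10}\equiv P(i\in X,\,j\notin X)\ge\xi^2,\qquad P_{01}\equiv P(i\notin X,\,j\in X)\ge(1-\xi)^2 .
\end{equation}
With $v_{ij}=x_i/x_j$ we have $W_{ij}F_u/F_u=(1+v_{ij}^{-1})P_{10}+(1+v_{ij})P_{01}$. Double stochasticity gives $\partial_\xi C=-\sum p_{ij}\ln v_{ij}$. Along any smooth path $\xi(u)$, it follows that
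\begin{equation}
\frac{dC}{du}\ge M\inf_{v>0}\left[(1+v^{-1})\,\xi^2+(1+v)(1-\xi)^2-\dot\xi\ln v\right].
\label{eq:HJ}
\end{equation}
The geometry of the network has now dropped out. Choose
\begin{equation}
\vartheta=\arctan a+au,\qquad \xi=\sin\vartheta\,(\sin\vartheta-a\cos\vartheta),\qquad 1-\xi=\cos\vartheta\,(\cos\vartheta+a\sin\vartheta).
\end{equation}
Then $\xi(0)=0$, $0<\xi<1$ for $0<u\le\kappa$, and differentiation gives $\dot\xi=(1-\xi)^2\tan^2\vartheta-\xi^2\cot^2\vartheta$. The bracket in Eq.~(\ref{eq:HJ}) is convex in $\ln v$ and stationary at $v=\tan^2\vartheta$, where it equals $1+a^2-\dot\xi\ln\tan^2\vartheta$. Consequently
\begin{equation}
\frac{d}{du}\left[\frac CM+\xi\ln\tan^2\vartheta\right]\ge1+a^2+\frac{2a\xi}{\sin\vartheta\cos\vartheta}=1-a^2+2a\tan\vartheta .
\label{eq:ode}
\end{equation}

To find the initial value, keep only $X=A$ and $X=B$ in $F_u$. The weighted arithmetic--geometric mean inequality gives $C\ge\xi\ln\psi_u(A)+(1-\xi)\ln\psi_u(B)$. This tends to zero with $u$, because $\psi_u(B)\to1$, $\xi=O(u)$, and the analytic function $\psi_u(A)$ vanishes only to finite order. To find the final value, insert $x_i=\tan^2\theta$ and $x_j=1$ in Eq.~(\ref{eq:cap}), which gives $C+M\xi\ln\tan^2\theta\le\ln f(1/s)$ at $u=\kappa$. The right side of Eq.~(\ref{eq:ode}) integrates to $\kappa(1-a^2)-\ln(1+a^2)-\ln s$. This proves Eq.~(\ref{eq:lower}).

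By Eqs.~(\ref{eq:upper}) and (\ref{eq:lower}), the state is distillable as soon as
\begin{equation}
\frac{e^{\kappa(1-a^2)}}{1+a^2}>1+\frac{e^{2\kappa}-1}{2}\cos^2\theta,\qquad \theta=\arctan a+\kappa a\le\frac\pi2 .
\label{eq:crit}
\end{equation}
Take $\kappa=1/0.93$ and $a=0.69$. Then $\theta=1.3459\ldots$, $\cos^2\theta<0.0498$ and $(e^{2\kappa}-1)/2<3.795$. The right side is thus below $1.1890$, while the left side exceeds $1.1899$. If $\kappa$ increases at this $a$, the left side increases. The right side decreases, since the logarithmic derivative of its second term is $2/(1-e^{-2\kappa})-2a\tan\theta<2.3-6<0$. Once $\theta$ reaches $\pi/2$, we keep it there by lowering $a$; the right side then equals 1 and the left side continues to grow. This establishes (I) for $k_BT\le0.93\,S\mathcal J$.

For the second bound in Eq.~(\ref{eq:main}) we may now assume $\kappa<1/0.93$. Let $r=f'(1)/[Mf(1)]$. The function $s^Mf(1/s)-f(s)$ vanishes at $s=1$ with slope $Mf(1)(1-2r)$. Hence Eq.~(\ref{eq:test}) holds just below $s=1$ if $r>1/2$.

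We estimate $r$ in the loop representation of Aizenman and Nachtergaele \cite{an}. Label a spin 0 if it points as in $|B\rangle$, and 1 otherwise. With the signs of Eq.~(\ref{eq:f}), $W_{ij}=(|00\rangle+|11\rangle)(\langle00|+\langle11|)$. Draw a vertical line $0\le u\le\kappa$ for each spin. Expanding $e^{\kappa K}$ gives an integral over finite sets of links $(i,j,u)$, each of weight $p_{ij}\,du$. A link cuts the lines $i$ and $j$, joins the two lower pieces, and joins the two upper pieces. The lines thereby form $\ell$ closed loops and $2M$ open strands, and the label is constant along each. We orient them upward on $A$ and downward on $B$.

Suppose that $n$ strands have both ends at the top, necessarily one end in each sublattice. Then $n$ strands have both ends at the bottom, and $2(M-n)$ cross the slab. In Eq.~(\ref{eq:f}), a strand that touches the bottom must carry the label 0. Each loop contributes a factor 2, and each of the $n$ top strands contributes $1+(s-1)$. So $f(s)$ is the integral of $2^\ell s^n$, and $r=\mathbb E[n]/M$ in the probability measure with weight $2^\ell$.

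Give each point the color $c=+1$ if its strand starts at the bottom, $c=-1$ if it starts at the top, and $c=0$ if it lies on a loop. Counting oriented crossings of any horizontal level gives
\begin{equation}
\sum_{i\in A}c_i-\sum_{j\in B}c_j=2(M-n).
\label{eq:flux}
\end{equation}
For a pair $(i,j)$ at height $u$, put $d=+1$ if the two points lie on one open strand with $i$ first, $d=-1$ if they do so with $j$ first, and $d=0$ otherwise. Let $\langle\cdot\rangle=M^{-1}\sum p_{ij}\mathbb E[\cdot]$, and define
\begin{equation}
\bar c(u)=\langle c_i\rangle,\qquad w(u)=\langle\mathbf 1_{c_i=0}\rangle=\langle\mathbf 1_{c_j=0}\rangle,\qquad q(u)=\langle|d|\rangle .
\end{equation}
The two expressions for $w$ agree because a loop crosses a level equally often in both directions. The boundary values are $\bar c(0)=1$, $\bar c(\kappa)=1-2r$ and $w(0)=w(\kappa)=0$. Exactly $n$ pairs are joined at the bottom, so $b\equiv q(0)\le\delta r$.

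Inserting a link at $(i,j,u)$ multiplies the weight by $2^{\Delta\ell}$. The following list gives this factor, and the jumps seen on line $i$ when the new link is crossed upward:
\begin{center}
\begin{tabular}{lccc}
\hline
The two points lie on & $\ 2^{\Delta\ell}\ $ & \ jump of $c_i$\ \ & \ jump of $\mathbf 1_{c_i=0}$\\
\hline
different open strands & 1 & $c_j-c_i$ & 0\\
the same open strand & 2 & $-c_id$ & $d$\\
a strand and a loop, or two loops & $1/2$ & 0 & 0\\
the same loop & 2 & 0 & 0\\
\hline
\end{tabular}
\end{center}
In the second row the piece between the two points closes into a loop, above the link if $d=1$ and below it if $d=-1$. The expected sum of the jumps over all links equals the integral over inserted links with weight $2^{\Delta\ell}p_{ij}\,du$, as one sees by singling out one integration variable. Using Eq.~(\ref{eq:flux}), we find
\begin{equation}
\bar c\,'=\big\langle(c_j-c_i)\mathbf 1_{c_ic_j\ne0}\big\rangle-2\langle c_id\rangle\le-2(1-r)+2w+2q,
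\qquad |w'|=2|\langle d\rangle|\le2q .
\label{eq:ward}
\end{equation}

Energy conservation closes these inequalities. The quantity
\begin{equation}
M\langle2^{\Delta\ell}\rangle=\frac{\langle B|e^{(\kappa-u)K}Ke^{uK}|B\rangle}{\langle B|R|B\rangle}
\end{equation}
does not depend on $u$. It equals $M(1+b)$ at $u=0$, and the list shows that it is at least $M(1+q-w)$ at every height. Hence $q\le b+w$ and $|w'|\le2(b+w)$. Integrating from the nearer boundary gives $b+w\le b\,e^{2\min(u,\kappa-u)}$, and therefore
\begin{equation}
\int_0^\kappa(w+q)\,du\le\int_0^\kappa(2w+b)\,du\le\delta r\,(2e^\kappa-2-\kappa).
\end{equation}
The first inequality in Eq.~(\ref{eq:ward}) integrates to $r\ge\kappa(1-r)-\int_0^\kappa(w+q)\,du$. Thus
\begin{equation}
r\ge\frac{\kappa}{1+\kappa+\delta\,(2e^\kappa-2-\kappa)} .
\label{eq:r}
\end{equation}
For $\kappa<1/0.93$ one has $2e^\kappa-2-\kappa<2.6\,\kappa$. So $r>1/2$ whenever $1/\kappa\le1-2.6\,\delta$, which is the condition $k_BT\le S\mathcal J-1.3J$. The proof of (I) is complete.

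We next prove (II), returning to the ions of spin $S$. Here $\mathcal H=J\vec S_A\cdot\vec S_B$, where $\vec S_A$ and $\vec S_B$ are the total sublattice spins. Decomposing each sublattice into multiplets writes $\rho$ as a mixture of Gibbs states of two spins $S_1,S_2\le zS$. It suffices to show that such a state is separable for $k_BT\ge J(S_1+S_2+1)/2$.

Take $S_1\ge S_2$, and put $\Sigma=S_1+S_2$, $D=S_1-S_2$ and $t_L=L(L+1)$. As is usual for invariant states \cite{schliemann}, we average product states over joint rotations. Averaging $|S_1,S_1\rangle|S_2,k-S_2\rangle$, for $k=0,\dots,2S_2$, gives a separable state. By the closed form of the Clebsch--Gordan coefficient with one maximal projection \cite{varshalovich}, its eigenvalue on total spin $L$ is a positive constant times
\begin{equation}
\frac{(L+D+k)!\,(L-D)!}{(L-D-k)!\,(L+D)!\,(\Sigma+L+1)!\,(\Sigma-L)!}
=\frac{\prod_{m=D}^{D+k-1}(t_L-t_m)}{(\Sigma+L+1)!\,(\Sigma-L)!}.
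\label{eq:CG}
\end{equation}
The numerators on the right form the Newton interpolation basis for the nodes $t_D,\dots,t_\Sigma$. The Gibbs eigenvalues are proportional to $e^{-Jt_L/2k_BT}$. The Gibbs state is therefore a mixture of these separable states if $e^{-Jt_L/2k_BT}(\Sigma+L+1)!(\Sigma-L)!$ has nonnegative divided differences in $t_L$. By Euler's product for the gamma function, this expression is a positive constant times $g(t_L)$, where
\begin{equation}
g(t)=e^{-Jt/2k_BT}\prod_m\Big(1-\frac t{t_m}\Big)^{-1}
=\exp\Big[\Big(\frac1{\Sigma+1}-\frac J{2k_BT}\Big)t+\sum_{\nu\ge2}\frac{t^\nu}{\nu}\sum_mt_m^{-\nu}\Big].
\end{equation}
Here $m=\Sigma+1,\Sigma+2,\dots$, and we used $\sum_m1/t_m=1/(\Sigma+1)$. If $k_BT\ge J(\Sigma+1)/2$, every Taylor coefficient of $g$ is nonnegative. The series converges on $[0,t_\Sigma]$, so all derivatives, and hence all divided differences, are nonnegative there. This proves (II).

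The mechanism behind (I) tolerates strong perturbations. Add to Eq.~(\ref{eq:H}) arbitrary antiferromagnetic couplings between the sublattices and arbitrary ferromagnetic couplings within them, with no regularity condition. Then \emph{$\rho$ remains distillable for $k_BT\le0.84\,S\mathcal J$}, where $\mathcal J$ is that of the unperturbed network. Indeed, $K$ acquires positive multiples of $W_{ij}$ and of $\Pi_{kl}-1$, with $k,l$ on the same sublattice. The amplitudes stay positive and Eq.~(\ref{eq:elements}) is unchanged. For $0<\epsilon<1$ the symbol of $1-\epsilon+\epsilon\Pi_{kl}$ has one positive square, as in Eq.~(\ref{eq:symbol}), so $F_u$ stays stable. The new $W_{ij}$ terms contribute nonnegatively to $dC/du$. So do the ferromagnetic ones: equal marginals give $P_{10}=P_{01}$, and the contribution is proportional to $P_{10}(x_k/x_l+x_l/x_k-2)$. Hence Eq.~(\ref{eq:lower}) still holds. We use it at $\theta=\pi/2$, where Eq.~(\ref{eq:test}) needs only $f(0)=1$. For $\kappa\ge1/0.84$ this choice has $a<0.77$, so that $\kappa(1-a^2)>0.48>\ln(1+a^2)$, as required.

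Coordination also enhances the discord. Let $S=1/2$ and $\vec h=0$. Let $\mathcal Q_G$ be half the trace-norm distance from $\rho$ to the states that are classical on one ion $i$ \cite{paula}, the second party being the rest of the network. For a dimer this normalization gives $\mathcal Q_G=\frac12(e^{J/k_BT}-1)/(e^{J/k_BT}+3)$, as in Ref.~\cite{cruz}. It decays as $J/8k_BT$ and never vanishes; 9540 K is the temperature at which it equals $0.01$.

A state $\chi$ that is classical on $i$ satisfies $\chi=Z\chi Z$ for the Pauli operator $Z$ of that ion along some axis. Thus $\|\rho-Z\rho Z\|_1\le2\|\rho-\chi\|_1$, with equality for the dephased state \cite{nakano}. By rotation invariance the axis is irrelevant, and $\mathcal Q_G=\frac14\|\rho-Z\rho Z\|_1$. To first order in $1/T$, only the term $\frac12(S_i^-V+S_i^+V^\dagger)$ of $\mathcal H$ contributes, where $V=\sum_jJ_{ij}S_j^+$. Let $\tau$ be the normalized trace and $\Omega^2=\sum_jJ_{ij}^2$. Pairing the indices gives $\tau(|V|^2)=\Omega^2/2$ and $\tau(|V|^4)=\Omega^4/2$. For every finite network, H\"older's inequality then yields
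\begin{equation}
\lim_{T\to\infty}k_BT\,\mathcal Q_G=\frac{\tau(|V|)}4\ge\frac{\tau(|V|^2)^{3/2}}{4\,\tau(|V|^4)^{1/2}}=\frac\Omega8 .
\label{eq:discord}
\end{equation}
For $z$ equal bonds $\Omega=\sqrt z\,J$. To leading order in $1/T$, four carboxylate bonds per ion thus at least double the temperature at which a given small discord is reached.

We can now compare networks with equal bonds $J$. The spin-1/2 dimer has $k_BT_e=J/\ln3\approx0.910\,J$. Every other case has $zS\ge1$, and hence $k_BT_e\ge0.93\,J$. \emph{The spin-1/2 dimer therefore has strictly the lowest entanglement temperature of all connected regular bipartite antiferromagnets with the same bond.} At fixed $z$ and $S$, (I) and (II) locate the worst case:
\begin{equation}
zS-1.3\ \le\ \inf_{\rm networks}\frac{k_BT_e}{J}\ \le\ zS+0.5 .
\end{equation}

The scale $S\mathcal J$ is also correct for each individual network. Kiani \cite{kiani} proved that the Gibbs state of a Pauli Hamiltonian is fully separable if $k_BT\ge2e\Lambda$. Here $\Lambda$ bounds the sum of the absolute coefficients of the terms that overlap any given term, itself included. The spin-1/2 network of Eq.~(\ref{eq:R}) has $\Lambda\le3S\mathcal J$, and projecting onto the ions preserves separability. Hence $0.93\le k_BT_e/S\mathcal J\le6e$.

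The lower bound can be read from the susceptibility. The Curie--Weiss temperature of Eq.~(\ref{eq:H}) satisfies $k_B|\Theta|=\mathcal JS(S+1)/3$, so that
\begin{equation}
T_e\ge\frac{2.79\,|\Theta|}{S+1},
\end{equation}
which is $1.86\,|\Theta|$ for Cu(II). Table~\ref{tab:Te} shows what the bonds of the two dimers discussed above would achieve in hypothetical networks. An existing example is the spin-1/2 chain compound Sr$_2$CuO$_3$, which has $J/k_B=2200$ K and has been studied up to 800 K \cite{thurber}. For its Heisenberg model, on a ring of any even length, Eq.~(\ref{eq:main}) gives distillable entanglement up to 2046 K.

\begin{table}[h]
\caption{Entanglement temperatures in kelvin. The dimer values are those reported in the cited works. The other entries are the lower bounds of Eq.~(\ref{eq:main}) for any regular bipartite network with the same bond.}
\label{tab:Te}
\begin{ruledtabular}
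\begin{tabular}{lccccccc}
Bond & $S$ & $J/k_B$ & dimer & $z=2$ & $z=3$ & $z=4$ & $z=6$\\
\hline
Cu(II), carboxylate \cite{cruz} & 1/2 & 748.5 & 681 & 696 & 1044 & 1392 & 2088\\
Fe(III), oxo \cite{reis} & 5/2 & 282 & 732 & 1311 & 1966 & 2622 & 3933
\end{tabular}
\end{ruledtabular}
\end{table}

Like the extrapolations of Refs.~\cite{cruz,reis}, these figures describe the isotropic spin model with a constant exchange, and a real compound may decompose first. The proof certifies that distillable entanglement is present, but gives no size-independent estimate of its amount. It does not extend the range over which the state is nearly pure, which does depend on the gap. For a particular lattice with a known susceptibility curve, the witness of Ref.~\cite{wiesniak} may reach a higher temperature than Eq.~(\ref{eq:main}), although it only excludes full separability.

In summary, every regular bipartite Heisenberg antiferromagnet has distillable entanglement between its sublattices up to $k_BT=\max\{0.93\,S\mathcal J,\ S\mathcal J-1.3J\}$, whatever its size, geometry and uniform field. For equal bonds, no bound valid for the whole family can exceed this by more than $1.8J$. Connecting strong bonds into such a network always raises the entanglement temperature above that of the spin-1/2 dimer, and the guaranteed value grows linearly with the coordination number. Whether $k_BT_e\ge S\mathcal J$ holds with no correction at all remains open.

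\end{document}
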